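# Exact law of nonlinear mode conversion in monodomain magnetic squares

Claude

*Autonomous unpublished manuscript*

The change of the spin-wave profiles of an antenna-driven magnetic square with increasing power is studied analytically, using the complex Ginzburg-Landau equation that Kostylev *et al.* solved numerically for two modes. We prove that at high power the long-wavelength line dominates the spatial spectrum of the intensity for every resonance, although the long-wavelength eigenmode itself is never excited. For high-order modes we obtain the profile at all powers in closed form, with an error bound relative to the two-dimensional equation. This solution shows that the conversion grows monotonically with power, because nonlinear damping turns the standing wave into running waves. It also gives the optimal threshold for the dominance of the long-wavelength line that holds for all values of the linear damping and the detuning.

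## I. INTRODUCTION

Strong microwave fields change the spatial profiles of the resonances of confined magnetic films. Nonlinear frequency shifts can hybridize modes [1], and the relaxation rate can depend strongly on the precession angle [2-4]. Kostylev, Demidov, Hansen, and Demokritov [5] observed that the standing waves of an yttrium iron garnet (YIG) square flatten at high power while a long-wavelength line grows in their spatial spectrum. They reproduced this numerically for the modes (2,1) and (4,1), and explained it as energy transfer between eigenmodes governed by nonlinear damping. To our knowledge, no formula for the nonlinear profile, no threshold, and no proof of the effect have been given since.

Related results exist in other fields. Gärtner, Mandel, and Reichel [6] proved that a uniformly driven optical ring relaxes to a uniform state if its nonlinear damping is at least $1/\sqrt3$ times its nonlinear frequency shift. The same ratio is known from the single driven oscillator [7] and from the monotonicity method for the Ginzburg-Landau equation [8], which we use below. Coupled equations for counterpropagating waves have been integrated for saturable absorbers [9]. Our integration is of the same kind, and we claim no priority for that technique. The use of dissipative estimates to justify envelope approximations is also established [10].

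Here we combine these tools to solve the conversion problem of Ref. [5]. We prove that the effect occurs for every resonance. For high-order modes we derive its complete dependence on power and a sharp threshold. We also show that the long-wavelength line is a beat between even modes, which revises its original interpretation.

## II. EXPERIMENTAL BACKGROUND

We report no new measurements or simulations. The square of Ref. [5] has side $w=2$ mm and thickness $L=5.1$ µm and is magnetized along $z$. A wire of diameter 50 µm lies along its middle line, parallel to $y$. We put $\theta=2\pi(z-w/2)/w$, so that the wire is at $\theta=0$ and the edges are at $\theta=\pm\pi$. We take the drive to be uniform in $y$ and odd in $\theta$. For a wire whose axis is at a distance $r$ from the film,

$$f\propto\frac{\theta}{\theta^2+\epsilon^2},\qquad \epsilon=\frac{2\pi r}{w}. \tag{1}$$

In the experiment $\epsilon\approx0.08$.

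Brillouin light scattering maps the intensity $|\varphi|^2$, where $\varphi$ is the complex precession angle. We describe a map by its mean $S_0$ and its spectral lines

$$S_q=\langle|\varphi|^2\cos q\theta\rangle,\qquad q=1,2,\dots, \tag{2}$$

where the brackets denote the average over the square. A pure mode with $k_z=n\pi/w$ produces only the line $q=n$. We therefore identify $S_1$ with the long-wavelength line labeled $k_z=\pi/w$ in Ref. [5]. We say that it *dominates* if $S_1>|S_q|$ for all $q\ge2$.

## III. THEORY

The model of Ref. [5] is

$$i\partial_t\varphi_{n,m}+(\omega_{n,m}-\omega+i\eta)\varphi_{n,m}+(T+i\tau)(|\varphi|^2\varphi)_{n,m}=f_{n,m}. \tag{3}$$

The indexes denote coefficients in the basis $\sin(n\pi z/w)\sin(m\pi y/w)$. The constants $\eta>0$ and $\tau>0$ describe the linear and nonlinear damping, and $T$ describes the nonlinear frequency shift. We assume $|T|<\sqrt3\,\tau$, which includes the choice $T=\tau$ of Ref. [5].

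To first order in $kL$, the Damon-Eshbach spectrum [11] is

$$\omega_{n,m}=\omega_0-\frac{\pi v}{w}\,\frac{n^2-\rho m^2}{\sqrt{n^2+m^2}}. \tag{4}$$

Here $\omega_0^2=\omega_H(\omega_H+\omega_M)$, $\omega_H=\gamma H$, $\omega_M=4\pi\gamma M_S$, and $\rho=\omega_M/\omega_H$. The group speed along $z$ is $v=\omega_H\omega_ML/4\omega_0$.

We measure frequencies in units of the spacing $\Delta=2\pi v/w$ of the even modes and put $u=(\tau/\Delta)^{1/2}\varphi$, $\alpha=\eta/\Delta$, $\beta=T/\tau$, and $\mu=1-i\beta$. Then

$$\partial_tu+\Lambda u+\mu|u|^2u=F,\qquad \Lambda_{n,m}=\alpha+i(\omega-\omega_{n,m})/\Delta, \tag{5}$$

where $F$ is a constant multiple of $f$. From now on $S_q$ is computed from $u$.

### A. Modes of any order

**Result 1.** *Let $\omega_{n,m}$ be any real spectrum, and let the drive be bounded and odd in $\theta$.*

*(a) There is exactly one stationary state. Every solution approaches it in the root-mean-square sense at a rate of at least $\eta$.*

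*(b) In this state all modes with odd $n$ have zero amplitude, at every power.*

*(c) As the power tends to infinity at any fixed frequency, the normalized intensity map converges to $|f|^{2/3}/\langle|f|^{2/3}\rangle$. For the wire (1) with $\epsilon\le0.1$, the line $S_1$ dominates at all sufficiently high powers.*

Part (a) is an application of the known method [8]. It is proved in the Appendix together with (c). For (b), note that $-u(-\theta,y)$ is stationary whenever $u(\theta,y)$ is. By uniqueness $u$ is odd in $\theta$, whereas the modes with odd $n$ are even.

Part (c) accounts for the observation [5] that different resonances acquire similar maps. Part (b) shows that the line $k_z=\pi/w$ cannot be the eigenmode (1,1). Writing $u=\sum a_{jm}\sin j\theta\,\sin(m\pi y/w)$, with $n=2j$, one finds

$$S_1=\tfrac14\,\mathrm{Re}\sum_{j,m}a_{jm}\,a^*_{j+1,m}. \tag{6}$$

The line is thus a beat between neighboring even modes.

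### B. Profile of high-order modes

We now use the spectrum (4) and drive the square near the mode $n=2N$, at $\omega=\omega_0-(N-\delta)\Delta$. We write the drive as $F=\sum_{j\ge1}g_j(e^{ij\theta}-e^{-ij\theta})/2\pi$ and assume

$$|g_j-g|\le C\min\{1,\,(1+|j-N|)/N\}. \tag{7}$$

Thus $|g|^2$ measures the power. The parameters $\alpha,\beta,\delta,\rho,g$ are fixed as $N$ grows, and $C$ and $c$ denote positive constants independent of $N$. The wire (1) has $g_j\propto e^{-\epsilon j}+O(1/j)$, so it satisfies (7) when $\epsilon N$ is bounded.

Consider the field

$$u_0=A(\theta)e^{iN\theta}-A(-\theta)e^{-iN\theta}. \tag{8}$$

The envelope $A$ is $2\pi$-periodic, has the jump $A(+0)-A(-0)=g$ at the antenna, and elsewhere obeys

$$dA/d\theta+(\alpha+i\delta)A+\mu\left(|A(\theta)|^2+2|A(-\theta)|^2\right)A=0. \tag{9}$$

**Result 2.** *For every $g\ne0$, Eq. (9) has exactly one solution, whose intensity is given by Eqs. (12)-(15) below. The stationary state of the two-dimensional equation (5) satisfies*

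$$\langle|u-u_0|^2\rangle\le CN^{-1/2}. \tag{10}$$

The Appendix proves (10) for any solution of (9). To solve (9), let $s=\pi-|\theta|$ be the distance from the edge, and let primes denote $d/ds$. The outgoing and reflected waves have intensities $I=|A(\pi-s)|^2$ and $J=|A(\pi+s)|^2$, which obey

$$I'=2I(\alpha+I+2J),\qquad J'=-2J(\alpha+J+2I).$$

For $\sigma=I+J$ and $\xi=\frac12\ln(I/J)$ this becomes

$$\sigma'=2\sigma(\alpha+\sigma)\tanh\xi,\qquad \xi'=2\alpha+3\sigma,\qquad \sigma(0)=p,\quad\xi(0)=0, \tag{11}$$

where $p$ is a free parameter. The frequency shift $\beta$ has dropped out. Differentiation verifies the first integral

$$\cosh^2\xi=\frac{\sigma^2(\alpha+\sigma)}{p^2(\alpha+p)}. \tag{12}$$

The variable $Y=(\alpha+p)/(\alpha+\sigma)$ obeys $Y'=-2Y\sigma\tanh\xi$. With (12) this gives the elliptic integral

$$2s=\int_Y^1\frac{dt}{\sqrt{[p+\alpha(1-t)]^2-p^2t^3}}. \tag{13}$$

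Equation (9) also shows that $\arg A+\beta\ln|A|+\nu\theta$ is constant on $(0,2\pi)$, where $\nu=\delta+\alpha\beta$. The intensity map is therefore

$$|u_0|^2=\sigma(s)\left\{1-\frac{\cos[2(N-\nu)s+\beta\xi(s)]}{\cosh\xi(s)}\right\}, \tag{14}$$

and the jump condition relates $p$ to the power:

$$|g|^2=\sigma(\pi)\left\{1-\frac{\cos[2\pi\nu-\beta\xi(\pi)]}{\cosh\xi(\pi)}\right\}. \tag{15}$$

At $Y=0$, the integral (13) decreases from infinity to zero as $p$ grows. It equals $2\pi$ at a single value $p_\infty$, and the solution is finite on $[0,\pi]$ exactly when $p<p_\infty$. As $p\to p_\infty$, both $\sigma(\pi)$ and $\xi(\pi)$ diverge. Hence $|g|$ runs continuously from zero to infinity, and the overall phase of $A$ adjusts the phase of $g$.

Two values of $p$ cannot give the same $|g|$. Otherwise (10), applied to the drive with $g_j=g$ for $j\le2N$ and $g_j=0$ beyond, would make two different envelopes approximate the same unique state. So the solution is unique, and $p$ increases strictly with power.

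### C. Conversion law and threshold

Define

$$\Sigma_q=\frac1\pi\int_0^\pi\sigma\cos q\theta\,d\theta,\qquad B=\frac1{2\pi}\int_0^\pi\frac{\sigma\,ds}{\cosh\xi}. \tag{16}$$

By (10), the maps $|u|^2$ and $|u_0|^2$ differ by $O(N^{-1/4})$ in the mean. We insert (14) into (2) and integrate the rapidly oscillating terms by parts. Uniformly in $q$, this gives

$$S_q=\Sigma_q+O(N^{-1/4})\quad(q\le N),\qquad |S_q|\le B+O(N^{-1/4})\quad(q>N). \tag{17}$$

For $\beta=\delta=0$ the second bound is attained at $q=2N$. Thus $B$ measures the line of the original standing wave.

**Result 3.**

*(a) The long-wavelength weight $\Sigma_1/\Sigma_0$ increases strictly with power, from $4\alpha^2/(1+4\alpha^2)$ to 1. The standing-wave weight $B/\Sigma_0$ decreases strictly, from $\pi\alpha/\sinh2\pi\alpha$ to 0. At every power, $B<1/12$.*

*(b) Put $X=3\pi\Sigma_0$ and $E(x)=\int_0^x\cosh^{-2/3}t\,dt$. The equation*

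$$-\int_0^{X}\cos\frac{\pi E(x)}{E(X)}\,dx=\frac12\arctan\sinh X \tag{18}$$

*has one positive root $X_c$, and $X_c<3$. If $X>X_c$, then $S_1$ dominates for all large $N$, whatever $\alpha$, $\beta$, and $\delta$ are. No smaller constant has this property.*

In physical units, $X\ge3$ is the sufficient condition

$$\tau\langle|\varphi|^2\rangle\ge 2v/w. \tag{19}$$

To prove (a), take $p_2>p_1$. As long as $\sigma_2>\sigma_1$, Eq. (11) gives $\xi_2>\xi_1$ and $(\ln\sigma_2)'>(\ln\sigma_1)'$ for $s>0$. These inequalities therefore persist up to $s=\pi$, and $\sigma_2/\sigma_1$ increases with $s$. By Chebyshev's integral inequality, the $\sigma$-weighted mean of any increasing function of $s$ then grows with $p$. The ratio $\Sigma_1/\Sigma_0$ is such a mean of $-\cos s$. The ratio $2B/\Sigma_0$ is the weighted mean of $1/\cosh\xi$, which decreases with both $s$ and $p$.

The initial values follow from the linear solution $\sigma=p\cosh2\alpha s$, $\xi=2\alpha s$. As $p\to p_\infty$, the integral $\pi\Sigma_0=[\xi(\pi)-2\pi\alpha]/3$ diverges, while $\sigma$ stays bounded away from the antenna. Hence $\Sigma_1/\Sigma_0\to1$. The bound on $B$, and with it $B/\Sigma_0\to0$, follows from (21) below.

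To prove (b), we first compare $\Sigma_1$ with the other slow lines. With $K_q=(1-\cos q\theta)/q^2$, two integrations by parts give, for a function $h(\theta)$,

$$\int_0^\pi h\cos q\theta\,d\theta=\int_0^\pi h_{\theta\theta}K_q\,d\theta-h_\theta(\pi)K_q(\pi). \tag{20}$$

By (11), $\sigma$ is strictly convex and has zero slope at the edge. Since $0\le K_q\le K_1$, we obtain $0<\Sigma_q<\Sigma_1$ for $q\ge2$, and also $\Sigma_q\to0$. By (17), the line $S_1$ then dominates for large $N$ whenever $\Sigma_1>B$.

Now introduce $x=3\int_0^s\sigma\,ds$, which runs from 0 to $X$. Equation (11) gives $\xi\ge x$ and $d\ln\sigma/dx\ge\frac23\tanh x$. It follows that $ds/dE=\cosh^{2/3}x/3\sigma$ is nonincreasing. So $s$ is a concave function of $E$, and $s\ge\pi E(x)/E(X)$. Changing variables in (16), we get

$$3\pi\Sigma_1\ge-\int_0^X\cos\frac{\pi E(x)}{E(X)}\,dx,\qquad 3\pi B\le\frac12\arctan\sinh X<\frac\pi4. \tag{21}$$

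The first two inequalities become equalities at $\alpha=0$. The argument for (a) applies at $\alpha=0$ as well, so the ratio of the two sides of (18) increases strictly from zero to infinity. This proves that the root is unique and that $X>X_c$ implies $\Sigma_1>B$. For $X<X_c$, take $\beta=\delta=0$ and small $\alpha$. Then $B>\Sigma_1$ by continuity, and $|S_{2N}|>S_1$ for large $N$. The constant $X_c$ is therefore optimal.

It remains to check that $X_c<3$. The alternating series

$$E(x)=\frac{\sqrt\pi\,\Gamma(1/3)}{2\Gamma(5/6)}-2^{2/3}\sum_{k\ge0}\binom{-2/3}{k}\frac{e^{-(2k+2/3)x}}{2k+2/3}$$

gives $E(1)=0.907$, $E(2)=1.478$, and $E(3)=1.781$. The concave function $E(x)/E(3)$ thus lies above the polygon with values $0,\,0.5,\,0.82,\,1$ at $x=0,1,2,3$. At $X=3$ the left side of (18) exceeds

$$-\frac1{0.5\pi}+\frac{1-\sin0.82\pi}{0.32\pi}+\frac{\sin0.82\pi}{0.18\pi}>0.77,$$

while the right side is less than $0.74$. This completes the proof.

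### D. Physical consequences

The solution identifies the mechanism. Nonlinear damping weakens the wave on its way to the edge and back, so that near the antenna the reflected wave can no longer form nodes with the outgoing one. By (11) and (14), the fringe contrast at the antenna is

$$V=\left\{\cosh\left[\frac{w}{2v}\left(2\eta+3\tau\langle|\varphi|^2\rangle\right)\right]\right\}^{-1} \tag{22}$$

in the high-order limit. The intensity accumulates around the antenna, and this hump produces $S_1$. By (8) and (10), the share of the intensity in the modes with $n\le N$ is only $O(N^{-1/2})$.

The solution also describes saturation. Equation (13) gives $2\pi p_\infty<\int_0^1(1-t^3)^{-1/2}dt<1.403$. The fringe-averaged intensity near the edge therefore never exceeds $1.403\,v/\tau w$. At large power $P$, Eqs. (12) and (15) give $\xi(\pi)=\frac32\ln|g|^2+O(1)$, so that

$$\langle|\varphi|^2\rangle=\frac{v}{\tau w}\left[\ln P+O(1)\right]. \tag{23}$$

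Here the high-order limit is taken first. At fixed $N$, Result 1(c) eventually takes over.

For the sample of Ref. [5] at $H=800$ Oe, with $\tau=10^{10}$ s$^{-1}$ and the standard value $4\pi M_S=1750$ G, one finds $v=2.2\times10^4$ m/s and $\alpha=0.064$. Condition (19) then corresponds to a root-mean-square angle of $2.7^\circ$. The simulations of Ref. [5] show the long-wavelength line dominating at a mean angle of $2.8^\circ$. No parameter has been fitted. However, $n=2$ and $4$ are too small for (10) to guarantee accuracy, so this comparison is only a consistency check.

## IV. CONCLUSION

We have turned the numerical finding of Ref. [5] into a proven property of its model, for $|T|<\sqrt3\,\tau$. At high power the long-wavelength line dominates for every resonance, while the corresponding eigenmode remains empty. For high-order modes we have obtained the profile at all powers, the monotonic growth of the conversion, and its optimal universal threshold. The contrast law (22) offers a way to measure $\tau$ from a calibrated intensity map without knowing the antenna efficiency. The results concern the phenomenological cubic model, and a closed form for the lowest modes at intermediate power remains open.

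## APPENDIX

Here we prove Results 1(a), 1(c), and the estimate (10). We write $\mathcal N(u)=|u|^2u$ and use the norms $\|u\|_a=\langle|u|^a\rangle^{1/a}$. A stationary state is a function with finite $\|u\|_4$ that satisfies (5) mode by mode. Time-dependent solutions are taken to be continuous in $L^2$, with $\|u\|_4^4$ locally integrable in time.

**Comparison inequality.** The derivative of $\mathcal N$ at $b$ in the direction $\chi$ is $2|b|^2\chi+b^2\chi^*$. Also,

$$\mathrm{Re}\left[\mu(2|b|^2\chi+b^2\chi^*)\chi^*\right]\ge(2-|\mu|)|b|^2|\chi|^2 .$$

We integrate along the segment from $\tilde u$ to $u=\tilde u+\chi$ and use $\int_0^1|\tilde u+t\chi|^2dt\ge|\chi|^2/12$. This gives

$$\mathrm{Re}\left\{\mu[\mathcal N(u)-\mathcal N(\tilde u)]\chi^*\right\}\ge\kappa|\chi|^4,\qquad\kappa=(2-|\mu|)/12>0. \tag{A1}$$

Suppose that $\Lambda\chi+\mu[\mathcal N(u)-\mathcal N(\tilde u)]=R$ with $R\in L^{4/3}$. Multiply each mode equation by $\chi^*_{n,m}$ and a Fejér weight, sum, and take the real part. The frequencies drop out. Since Fejér means converge in $L^4$,

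$$\alpha\|\chi\|_2^2+\kappa\|\chi\|_4^4\le\mathrm{Re}\langle R\chi^*\rangle. \tag{A2}$$

**Result 1(a).** Uniqueness follows from (A2) with $R=0$. For time-dependent solutions the same computation gives $\|\chi(t)\|_2\le e^{-\alpha t}\|\chi(0)\|_2$.

For existence, keep only the modes with $n,m\le M$. The truncated equation is coercive and has a solution $u_M$ by Brouwer's theorem, with $\|u_M\|_4^3\le\|F\|_{4/3}$. Along a subsequence, $u_M$ and $\mu\mathcal N(u_M)$ have weak limits $u$ and $W$, and $\Lambda u+W=F$. The energy balances are

$$\alpha\|u_M\|_2^2+\|u_M\|_4^4=\mathrm{Re}\langle Fu_M^*\rangle,\qquad \alpha\|u\|_2^2+\mathrm{Re}\langle Wu^*\rangle=\mathrm{Re}\langle Fu^*\rangle .$$

They imply $\limsup\|u_M\|_4^4\le\mathrm{Re}\langle Wu^*\rangle$. Averaging (A1) for the pair $u_M,u$ then gives $\|u_M-u\|_4\to0$. Hence $W=\mu\mathcal N(u)$.

**Result 1(c).** Put $F=\lambda F_0$ and $u=\lambda^{1/3}U_\lambda$, and define $U$ pointwise by $\mu\mathcal N(U)=F_0$. For any finite sum of modes $\psi$, inequality (A2) with $\Lambda$ replaced by $\lambda^{-2/3}\Lambda$ gives

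$$\kappa\|U_\lambda-\psi\|_4^3\le\left\|\mu\mathcal N(U)-\mu\mathcal N(\psi)-\lambda^{-2/3}\Lambda\psi\right\|_{4/3}.$$

Letting $\lambda\to\infty$ and then $\psi\to U$ in $L^4$, we obtain $U_\lambda\to U$ in $L^4$. Since $|U|^2\propto|f|^{2/3}$, the maps converge, and so do their lines, uniformly in $q$.

For the wire, the limiting map is $h=[\theta/(\theta^2+\epsilon^2)]^{2/3}$ for $\theta>0$. With $t=\theta/\epsilon$, the derivative $h_{\theta\theta}$ has the sign of $5t^4-16t^2-1$. So $h$ is concave up to $\theta_*=1.806\,\epsilon$ and convex beyond. The concave part has the moment

$$Z=\int_0^{\theta_*}|h_{\theta\theta}|\frac{\theta^2}{2}\,d\theta=\theta_*h(\theta_*)+\frac{\theta_*^2}{2}|h_\theta(\theta_*)|-\int_0^{\theta_*}h\,d\theta .$$

The first two terms sum to less than $1.20\,\epsilon^{1/3}$. By concavity, the last integral exceeds its trapezoid sum on the nodes $t=0,\,0.5,\,1,\,1.806$, which is above $0.90\,\epsilon^{1/3}$. For $\epsilon\le0.1$ we therefore have $Z<0.14$. Direct differentiation gives $|h_\theta(\pi/2)|>0.30$ and $|h_\theta(\pi)|>0.09$.

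Now apply (20) with $q\ge2$. The kernel $K_1-K_q$ lies between 0 and $\theta^2/2$, is at least $1/2$ on $[\pi/2,\pi]$, and is at least $3/2$ at $\pi$. For $K_1+K_q$ the corresponding bounds are $\theta^2$, 1, and 2. Hence

$$\int_0^\pi h(\cos\theta-\cos q\theta)\,d\theta\ge\tfrac12|h_\theta(\pi/2)|+|h_\theta(\pi)|-Z>0.1,$$

$$\int_0^\pi h(\cos\theta+\cos q\theta)\,d\theta\ge|h_\theta(\pi/2)|+|h_\theta(\pi)|-2Z>0.1 .$$

The margin is uniform in $q$, so $S_1$ dominates for large $\lambda$.

**Estimate (10).** We label the modes by $j=n/2$ and $m$. Equation (4) gives $\Lambda_{jm}=\alpha+i(D_{jm}-N+\delta)$, where

$$D_{jm}=k-(1+\rho)m^2/4k,\qquad k=\sqrt{j^2+m^2/4}.$$

For real $j\ge0$, the function $D_{jm}$ is increasing, with slope at least $j/k$. It equals $N$ at one point $j_m>\sqrt\rho\,m/2$. For $j\ge j_m/2$ the slope is at least $c_0=(1+4/\rho)^{-1/2}$, so $|D_{jm}-N|\ge c_0|j-j_m|/2$ for all $j$. We thus have

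$$|\Lambda_{jm}|\ge c\,(1+|j-j_m|),\qquad |D_{jm}-j|\le(1+\rho)m^2/4j. \tag{A3}$$

These are the only properties of the spectrum that we use. For $m\le\sqrt N$ they imply $|j_m-N|\le C$.

Direct expansion gives

$$\mathcal N(u_0)=A_1e^{iN\theta}+A_3e^{3iN\theta}-(\theta\to-\theta),$$

with $A_1=(|A(\theta)|^2+2|A(-\theta)|^2)A(\theta)$ and $A_3=-A(\theta)^2A(-\theta)^*$. The functions $A$, $A_1$, and $A_3$ are piecewise smooth, so their $l$-th Fourier coefficients are $O(1/(1+|l|))$. Equation (9) with its jump condition reads

$$[\alpha+i(l+\delta)]\hat A_l+\mu\hat A_{1,l}=g/2\pi. \tag{A4}$$

Define $u_1=\Lambda^{-1}[F-\mu\mathcal N(u_0)]$ and $d=u_1-u_0$. Both $F$ and $u_0$ are uniform in $y$. The coefficients of $d$ therefore vanish for even $m$ and equal $d_{jm}=4b_{jm}/\pi m$ for odd $m$, where

$$b_{jm}=\frac{g_j/2\pi-\mu[\mathcal N(u_0)]_j}{\Lambda_{jm}}-[u_0]_j$$

and $[\,\cdot\,]_j$ is the coefficient of $e^{ij\theta}$. Put $l=j-N$. The numerator is bounded, so for all $j$ and $m$

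$$|b_{jm}|\le\frac{C}{1+|j-j_m|}+\frac{C}{1+|l|}. \tag{A5}$$

For $m\le\sqrt N$ and $|l|\le N/2$ there is a cancellation. By (7) and (A4), the numerator equals $[\alpha+i(l+\delta)]\hat A_l+O((1+|l|)/N)$, while $[u_0]_j=\hat A_l+O(1/N)$. With (A3) this gives

$$|b_{jm}|\le\frac{Cm^2}{N(1+|l|)^2}+\frac CN. \tag{A6}$$

Let $\zeta=2$ or $4/3$. By (A5), the sum $\sum_j|b_{jm}|^\zeta$ is bounded for all $m$. By (A5) and (A6), it is at most $C[(m^2/N)^\zeta+N^{1-\zeta}]$ for $m\le\sqrt N$. Summing over $m$ with the weight $m^{-\zeta}$, we obtain

$$\sum_{j,m}|d_{jm}|^\zeta\le CN^{(1-\zeta)/2}.$$

Parseval's identity for $\zeta=2$ and the Hausdorff-Young inequality for $\zeta=4/3$ then give

$$\|d\|_2^2+\|d\|_4^4\le CN^{-1/2}. \tag{A7}$$

Finally, $\chi=u-u_1$ satisfies (A2) with $R=\mu[\mathcal N(u_0)-\mathcal N(u_1)]$. Since $u_0$ is bounded, $|R|\le C(|d|+|d|^3)$. Therefore

$$\alpha\|\chi\|_2^2+\kappa\|\chi\|_4^4\le C\left(\|d\|_2\|\chi\|_2+\|d\|_4^3\|\chi\|_4\right).$$

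Young's inequality and (A7) yield $\|\chi\|_2^2\le CN^{-1/2}$. As $u-u_0=\chi+d$, the estimate (10) follows.
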